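\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Cov}{Cov}

\title{Stationary measures of the stochastic Ising model\\ on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Glauber dynamics of the ferromagnetic Ising model with constant
couplings on a regular tree has a non-reversible stationary measure. For every degree at
least three, every temperature and every external field, this happens if and only if the
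Gibbs measure is not unique. On trees of large degree we also construct laws that evolve
periodically in time. Neither phenomenon occurs on $\Z$ or $\Z^2$.

\medskip\noindent{\em Keywords:} Stochastic Ising model, regular trees, non-reversible
stationary measures, periodic points, imaginary eigenvalues.
\end{abstract}

\section{Introduction}

Our purpose is to decide when the stochastic Ising model on a regular tree has stationary
measures other than its Gibbs measures. We consider the standard ferromagnet, with one
coupling constant $\beta$, one external field $B$, and attractive nearest neighbour flip
rates such as the heat bath or Metropolis rates. We prove that \emph{all stationary measures
are Gibbs measures if and only if there is only one Gibbs measure}
(Theorem~\ref{thm main}). On the tree of degree $b+1\geq3$ with $B=0$, a non-reversible
stationary measure therefore exists precisely when $b\tanh\beta>1$. For every $K>1$ and
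large $b$, we show moreover that the heat bath dynamics with $\beta=K/b$ has non-constant
periodic orbits (Theorem~\ref{thm periodic}).

The Gibbs measures are exactly the reversible measures of the dynamics. Whether they
exhaust the stationary measures is a classical question, see \cite[Chapter IV]{Lig}. The
answer is positive for translation invariant measures on $\Z^d$ by Holley \cite{Hol}, for all
measures on $\Z$ and $\Z^2$ by Holley and Stroock \cite{HS}, and for shift invariant measures
on free groups by Shriver \cite{Shr}. The closest earlier work is that of Lammers and
Toninelli \cite{LT}, who found the first stochastic Ising model with a non-reversible
stationary measure. It lives on a regular tree, but it requires low temperature and
non-uniform couplings, which build a preferred direction into the model. As far as we know,
the case of constant couplings has remained open, even at low temperature.

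Our starting point is the work of Ji and Weber \cite{JW} on symmetric spaces of non-compact
type. There, spherical functions provide eigenfunctions with purely imaginary eigenvalues,
and hence periodic points, for shifted heat semigroups on $L^p$ with $p>2$. On $L^2$,
self-adjointness rules such points out. We use both halves of this idea. The second half
shows that the time average of a non-constant periodic orbit is never reversible. The first
half suggests where to find such an orbit. Linearizing the heat bath equation for the
magnetization at $B=0$ gives the shifted heat equation $\partial_tm=(\beta A-1)m$, where $A$ is
the adjacency operator. For $\beta=K/b$ and large $b$, the eigenvalues of $\beta A-1$ on the
spherical functions in $\bigcup_{p<\infty}\ell^p$ approximately fill the disc $|\lambda+1|<K$.
This disc meets the imaginary axis when $K>1$. Thus a slow oscillation imposed near infinity
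should be amplified on its way inwards.

Three further tools carry this mechanism over to the nonlinear system. The first is a static
amplifier built from the recursion for Gibbs measures. The second is a pigeonhole argument
which limits the feedback of the amplifier on its inputs; it uses the ordered boundary
conditions of Bleher and Ganikhodjaev \cite{BG}. The third is a variant of the correlation
bounds for factors of i.i.d.\ in \cite{BSV,BGHV}. The proof of Theorem~\ref{thm main} is by
contradiction, and we claim periodic orbits only in the setting of
Theorem~\ref{thm periodic}.

\section{Preliminaries}

\subsection{The stochastic Ising model}

Let $T$ be the regular tree of degree $b+1\geq 3$, and let $\beta>0$ and $B\in\R$. Gibbs
measures on $\{-1,1\}^T$ refer to the formal Hamiltonian
$-\beta\sum_{x\sim y}\sigma_x\sigma_y-B\sum_x\sigma_x$. A spin whose neighbours have sum $k$
flips from $-1$ to $1$ at rate $c_+(k)>0$, and from $1$ to $-1$ at rate $c_-(k)>0$. We assume
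\begin{equation}\label{rates}
 c_+(k)/c_-(k)=\e^{2(\beta k+B)},\qquad c_+\text{ non-decreasing},\qquad
 c_-\text{ non-increasing}.
\end{equation}
The \emph{heat bath} rates are $c_\pm(k)=\frac12(1\pm\tanh(\beta k+B))$. We write $P_t$ for
the Feller semigroup and $\mathcal L$ for its generator. The following facts can be found in
\cite[Chapters I, III, IV]{Lig}.
\begin{itemize}
\item[(F1)] A probability measure $\mu$ is stationary if and only if
 $\mu(\mathcal L\varphi)=0$ for all local functions $\varphi$.
\item[(F2)] It is reversible if and only if it is a Gibbs measure.
\item[(F3)] Every stationary measure lies, in the stochastic order, between the Gibbs
 measures $\mu^-$ and $\mu^+$ obtained from constant boundary conditions.
\end{itemize}

All processes will be built from the same \emph{clocks}. Let $R$ be twice the largest rate,
and give the vertices independent Poisson processes of intensity one on $\R\times[0,R]$. At a
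point $(t,u)$ of its clock, a spin is set to $1$ if $u<c_+(k)$, is set to $-1$ if
$u>R-c_-(k)$, and is otherwise unchanged. This rule preserves the order of configurations.

A \emph{signal} of period $\tau$ is either a constant $\pm1$ or a translate of the
$\tau$-periodic \emph{square wave}, which equals $1$ on $[0,\tau/2)$ and $-1$ on
$[\tau/2,\tau)$. A \emph{driven system} consists of a finite set $\Lambda\subset T$ and a
signal of period $\tau$ at each vertex of its outer boundary $\partial\Lambda$. The signals
may be random, independently of the clocks. Spins in $\Lambda$ follow the clocks, spins in
$\partial\Lambda$ follow their signals, and all other spins equal $1$.

Almost surely there are arbitrarily early times at which the clocks force all spins in
$\Lambda$ to be $1$. Hence a driven system has a unique trajectory $(\sigma(t))_{t\in\R}$, and
the law of $\sigma(t)$ is $\tau$-periodic. For non-random constant signals this law is the
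finite volume Gibbs measure. The same observation gives the \emph{comparison principle}:
raising signals, or removing vertices from $\Lambda$ and freezing them at $1$, raises the
trajectory on the remaining vertices. The analogous statement holds for $-1$.

\subsection{Periodic points}

The next statement is the analogue of the case $p=2$ in \cite{JW}.

\begin{proposition}\label{prop periodic}
Let $\nu$ be a non-stationary probability measure with $\nu P_\tau=\nu$. Then
$\bar\nu=\tau^{-1}\int_0^\tau\nu P_t\,dt$ is stationary and not reversible.
\end{proposition}

\begin{proof}
Stationarity is clear. As the orbit is not constant, there is a non-zero
$\omega\in\frac{2\pi}{\tau}\Z$ for which
$\hat\nu=\tau^{-1}\int_0^\tau\e^{-i\omega t}\nu P_t\,dt\neq0$. We have
$\hat\nu P_t=\e^{i\omega t}\hat\nu$ and $\hat\nu=\varphi\bar\nu$ with $|\varphi|\leq1$. If
$\bar\nu$ were reversible, then $P_t$ would be self-adjoint on $L^2(\bar\nu)$ and would satisfy
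$P_t\varphi=\e^{i\omega t}\varphi$ for all $t\ge0$. This forces $\varphi=0$.
\end{proof}

\begin{lemma}\label{lem limits}
Let $\sigma^m$ be trajectories of driven systems with periods $\tau_m$, whose sets $\Lambda_m$
eventually contain every vertex.
\begin{itemize}
\item[\textup{(a)}] If $\tau_m=\tau$ for all $m$, there is a $\nu$ with $\nu P_\tau=\nu$ such
 that, along a subsequence, the law of $\sigma^m(t)$ tends to $\nu P_t$ for all
 $t\in[0,\tau]$.
\item[\textup{(b)}] Let $\tau_m\to\infty$, and let $s$ be an independent uniform point of
 $\R/\Z=[0,1)$. If $(s,\sigma^m(s\tau_m))$ converges in law to $(s,\sigma)$, then the
 conditional law of $\sigma$ given $s$ is almost surely stationary.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\nu$ be a limit point of the laws of $\sigma^m(0)$. Run the infinite process from
$\sigma^m(0)$ with the same clocks. It agrees with $\sigma^m$ at a given vertex throughout
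$[0,\tau]$, unless a path with successively ringing clocks leads there from
$\partial\Lambda_m$. The probability of this tends to zero, and the Feller property gives
the claim.

(b) For local $\varphi$, smooth $\zeta$ on $\R/\Z$ and large $m$, integration by parts gives
\[
 \E\big[\zeta(s)\,\mathcal L\varphi(\sigma^m(s\tau_m))\big]
 =-\tau_m^{-1}\,\E\big[\zeta'(s)\,\varphi(\sigma^m(s\tau_m))\big]\longrightarrow0 .
\]
Now apply (F1).
\end{proof}

We call $\sigma$ in (b) a \emph{slow limit}. By compactness, finitely many sequences of systems
with common periods have a joint slow limit along a subsequence.

\subsection{Regular trees}

For adjacent $x,x'$, the \emph{branch} $T(x,x')$ is the component of $x$ after deleting the
edge $xx'$. It is rooted at $x$, and each of its vertices has $b$ children. Put
\[
 \theta=\tanh\beta,\qquad f(h)=\artanh(\theta\tanh h),\qquad F(h)=B+bf(h).
\]
Then $0<f'\leq\theta$, and $f'$ is even and strictly decreasing on $[0,\infty)$. The iterates
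$h_n^\pm=F^n(\pm\infty)$ converge to the largest and smallest fixed points $h^\pm$ of $F$. We set
$I=[h^-,h^+]$.

For a configuration $\sigma$ on a branch, define
\[
 H_x^{(0)}=\sigma_x\cdot\infty,\qquad
 H_x^{(n+1)}=B+\sum_{y\text{ child of }x}f(H_y^{(n)}),\qquad
 H_x=\limsup_{n\to\infty}H_x^{(n)} .
\]
Thus $H_x$ is an increasing Borel function of $\sigma$ with values in $I$. Under a Gibbs
measure, condition on all spins except those of $T(x,x')$ at distance less than $n$ from $x$.
Summing out spins from the bottom shows that the conditional mean of $\sigma_x$ is
$\tanh(H_x^{(n)}+\beta\sigma_{x'})$, cf.\ \cite[Chapter 12]{Geo}. This is a backward martingale,
so $H_x^{(n)}$ converges almost surely. Consequently, under every Gibbs measure,
\begin{equation}\label{gibbs}
 H_x=B+\sum_{y\text{ child of }x}f(H_y)\quad\text{a.s.},\qquad
 \E\sigma_x=\E\tanh\big(H_x+f(H_{x'})\big).
\end{equation}
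Here $H_{x'}$ refers to $T(x',x)$, and the second identity comes from truncating both branches.
Similarly $\mu^\pm(\sigma_x)=\tanh(h^\pm+f(h^\pm))$. Hence the Gibbs measure is unique if and only
if $h^-=h^+$. For $B=0$ this means $b\theta\leq1$.

\begin{definition}
A \emph{source} in $T(x,x')$ is a finite connected subset containing $x$, together with signals
on the part of its outer boundary that lies in the branch. Its \emph{depth} is the distance
from $x$ to the nearest signal. The source $C_n^\pm$ has the constant signal $\pm1$ at all
vertices at distance $n$ from $x$. Sources $S$ in $T(x,x')$ and $S'$ in $T(x',x)$ with the same
period form a driven system $S\vee S'$.
\end{definition}

\begin{lemma}\label{lem constant}
Suppose that the systems in Lemma~\ref{lem limits}\textup{(b)} contain $C_{n_m}^\pm$ in a fixed
branch $T(x,x')$, with a fixed sign. Then $H_x=h^\pm$ almost surely in every slow limit.
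\end{lemma}

\begin{proof}
Consider the sign $+$. By \eqref{gibbs} and the value of $\mu^+(\sigma_x)$, we have $H_x=h^+$
almost surely under $\mu^+$. Freezing $x'$ at $-1$ shows that, on the branch, the slow limit
stochastically dominates $\mu^+(\,\cdot\mid\sigma_{x'}=-1)$. The claim follows because $H_x$ is
increasing.
\end{proof}

Automorphisms of $T$ act on the clocks. The following bound, a variant of those in
\cite{BSV,BGHV}, does not require the functions to depend on the clocks in a local way.

\begin{lemma}\label{lem cov}
Let $T=V\sqcup V'$, and let $X,X'$ be functions of the clocks with values in $[-1,1]$. Assume
that $V'$ has $k$ pairwise disjoint images under automorphisms preserving $X$, and that $V$ has
$k$ pairwise disjoint images under automorphisms preserving $X'$. Then
\[
 |\Cov(X,X')|\leq 2k^{-1/2}.
\]
This remains true if $X$ and $X'$ each depend on a random parameter, provided that the two
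parameters and the clocks are independent and the assumption holds for all parameter values.
\end{lemma}

\begin{proof}
Let $X-\E X=\sum_AX_A$ be the orthogonal Hoeffding decomposition, indexed by the finite
non-empty sets $A\subset T$. The formula
\[
 \rho_X(W)=\sum_A\frac{|A\cap W|}{|A|}\,\|X_A\|_2^2
\]
defines a measure on $T$ of mass at most one. It is invariant under every automorphism
preserving $X$. Hence $\rho_X(V')\leq1/k$, and likewise $\rho_{X'}(V)\leq1/k$. By the
Cauchy--Schwarz inequality,
\[
 |\Cov(X,X')|\leq\sum_A\|X_A\|_2\|X'_A\|_2
 \leq\sqrt{\rho_X(V)\rho_{X'}(V)}+\sqrt{\rho_X(V')\rho_{X'}(V')}\leq 2k^{-1/2}.
\]
For the last assertion, condition on the parameters. The two conditional means are independent.
\end{proof}

\subsection{Circuits}

In this subsection we assume $h^-<h^+$. A \emph{circuit} is a finite rooted tree in which the
root and all other non-leaf vertices have $b$ children. Each leaf carries either its own
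variable, ranging over $I$, or a constant from $I$. A vertex whose children have the values
$h_1,\dots,h_b$ receives the value $B+\sum_i f(h_i)\in I$. We identify a circuit with the
increasing function computed at its root.

A circuit is \emph{pure} if all its constants are $h^\pm$. Every circuit is a uniform limit of
pure circuits. Indeed, switch the leaves of the full tree of depth $k$ from $h^-$ to $h^+$ one at
a time. The value of the root then crosses $I$ in steps of size at most $\theta^k|I|$, so every
constant can be approximated.

A \emph{chain} is a composition of maps $h\mapsto f(h)+\kappa$ with
\[
 \kappa\in J=[h^--f(h^-),\,h^+-f(h^+)]=B+(b-1)f(I).
\]
The chains are exactly the circuits with one variable. Each factor maps $I$ into itself and
contracts by $\theta$, and $\log f'$ is Lipschitz on $I$. So there is a $D\geq1$ with
\begin{equation}\label{distortion}
 g'(h)\leq D\,g'(\tilde h)\qquad\text{for all chains $g$ and all }h,\tilde h\in I .
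\end{equation}

\begin{lemma}\label{lem repelling}
There is an $h_0\in(h^-,h^+)$ with the following properties.
\begin{itemize}
\item[\textup{(a)}] Some circuit $\Psi$ with $r$ variables satisfies $\Psi(h_0,\dots,h_0)=h_0$.
 Fixing any $r-1$ of its variables at $h_0$ gives the same chain $g_0$, and
 $\alpha=g_0'(h_0)>1/r$.
\item[\textup{(b)}] For all $\rho,\delta>0$, some circuit has value at least $h^+-\delta$ when all
 its variables are at least $h_0+\rho$, and value at most $h^-+\delta$ when all are at most
 $h_0-\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
As $F'$ is strictly unimodal, $F$ has two or three fixed points. If there are three, let $h_0$ be
the middle one, so that $F'(h_0)>1$. The full tree of depth one proves (a), and a full tree of
large depth proves (b).

Suppose there are two. By the symmetry $B\mapsto-B$ we may assume $F(h)>h$ on $(h^-,h^+)$. The
same inequality holds for $h<h^-$, so $F'(h^-)=1$. The function $u=F^{-k}-f$ on $I$ satisfies
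$u(h^-)=\min J$ and $u'(h^-)=1-1/b>0$. Since $F^{-k}\to h^-$ on $[h^-,h^+)$, it also takes
values below $\min J$ if $k$ is large. Hence there is an interior point $h_0$ with $u(h_0)\in J$ and
$u'(h_0)<0$. Let $\Psi$ apply $f+u(h_0)$ to each of $r=b^k$ variables and feed the results into the
full tree of depth $k$. On the diagonal, $\Psi$ equals $F^k(f(h)+u(h_0))$. This map fixes $h_0$
and has derivative $r\alpha=f'(h_0)/(F^{-k})'(h_0)>1$ there, which proves (a).

For (b) we may take $\rho$ and $\delta$ small. Let $g=f+\min J$, $v_j=g^j(h_0-\rho)$ and
$w_j=g^j(h_0+\rho)$. Both sequences tend to $h^-$, and $(w_j-v_j)/(v_j-h^-)$ is bounded away from
zero by \eqref{distortion}. Choose $l$ with $F^{l-1}(h^-+\delta)\geq h^+-\delta$. Since
$(F^l)'(h^-)=1$, we have $F^l(v_j)\leq w_j$ and $v_j\leq h^-+\delta$ for some large $j$. Let $k$ be
maximal with $F^k(v_j)\leq h^-+\delta$. Then $F^k(w_j)\geq F^{k+l}(v_j)\geq h^+-\delta$. Thus the
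chains $g^j$, followed by the full tree of depth $k$, prove (b).
\end{proof}

The inequalities $\alpha<1<r\alpha$ say that a single input is damped while a coherent family of
inputs is amplified. This yields the amplifier.

\begin{proposition}\label{prop amplifier}
There is a $C^1$ function $\chi:I\to\R$ with $D^{-1}\leq\chi'\leq D$ and the following property.
Given $a\in\R$ and $\rho,\delta>0$, there is a $Q$ such that, for infinitely many $N$, some pure
circuit with $Q$ groups of $N$ variables has
\begin{itemize}
\item value at least $h^+-\delta$ if the average of $\chi$ over each group is at least $a+\rho$;
\item value at most $h^-+\delta$ if the average of $\chi$ over each group is at most $a-\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the Koenigs linearization of $g_0$. The derivatives of
$\chi_\ell=\alpha^{-\ell}(g_0^\ell-h_0)$ are the products
$\prod_{j<\ell}\alpha^{-1}g_0'(g_0^j(h))$. They converge uniformly, and they lie in $[D^{-1},D]$ by
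\eqref{distortion}. Let $\chi=\lim\chi_\ell$, so that $\chi(h_0)=0$. By approximation it is enough
to construct circuits with arbitrary constants.

Put $\lambda=r\alpha>1$ and $y_i=h_i-h_0$. Taylor's formula gives
$|\Psi-h_0-\alpha\sum y_i|\leq C\max|y_i|^2$. Let $\Psi_L$ be the $L$-fold iterate of $\Psi$, a
circuit with $r^L$ variables. With $C'=4C/(\lambda^2-\lambda)$ we have
\begin{equation}\label{linear}
 \Big|\Psi_L-h_0-\alpha^L\sum y_i\Big|\leq C'\eta^2
 \qquad\text{if }\ \lambda^L\max|y_i|\leq\eta\leq1/C'.
\end{equation}
This follows by induction on $L$. The $r$ arguments of the last application of $\Psi$ have errors at
most $C'(\eta/\lambda)^2$ and lie within $2\eta/\lambda$ of $h_0$. So the new error is at most
$(\lambda C'+4C)(\eta/\lambda)^2=C'\eta^2$.

First let $a=0$. Apply $g_0^\ell$ to each variable before $\Psi_L$, and put
$t=\alpha^\ell\lambda^L$. For small $t$, \eqref{linear} shows that this circuit has the value
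\[
 h_0+t\,r^{-L}\sum\chi_\ell(h_i)+O(t^2),
\]
uniformly in $L$ and $\ell$. Fix $t_0>0$ such that the error is at most $t\rho/4$ for $t\leq t_0$. For
large $L$ choose $\ell$ with $\alpha t_0<t\leq t_0$. Then $\ell$ is large as well, so
$|\chi_\ell-\chi|\leq\rho/4$. If the average of $\chi$ is at least $\rho$, the value is therefore at
least $h_0+\alpha t_0\rho/2$. The symmetric bound holds if the average is at most $-\rho$. This
margin does not depend on $L$. Take the circuit of Lemma~\ref{lem repelling}(b) for this margin,
let $Q$ be its number of variables, and substitute a copy of our circuit for each variable.

For general $a$, choose $j\geq1$ and $h_*\in I$ with $\chi(h_*)=-a/(r^j-1)$. Use the case $a=0$ with
$\rho r^{-j}$ in place of $\rho$. In each group keep $r^{L-j}$ variables and replace the others by
$h_*$.
\end{proof}

\section{Dynamics of the Ising semigroup}

\begin{theorem}\label{thm main}
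Let $b\geq2$, $\beta>0$ and $B\in\R$, and let the flip rates satisfy \eqref{rates}.
\begin{itemize}
\item[\textup{(a)}] If the Gibbs measure is unique, it is the only stationary measure.
\item[\textup{(b)}] If the Gibbs measure is not unique, there is a stationary measure which is not
 reversible, and hence is not a Gibbs measure.
\end{itemize}
For $B=0$, case \textup{(b)} occurs exactly when $b\tanh\beta>1$.
\end{theorem}

Part (a) is immediate from (F3). For part (b) we assume $h^-<h^+$ and, aiming at a contradiction,
\begin{equation}\tag{H}\label{H}
 \text{every stationary measure is a Gibbs measure.}
\end{equation}
We will produce arbitrarily deep sources of one fixed period whose roots oscillate.

For a source $S$ in $T(x,x')$ of period $\tau$, let $m^\pm(t)$ be the mean of $\sigma_x(t)$ in
$S\vee C_n^\pm$. We measure the oscillation by
\[
 a_n(S)=\frac2\tau\int_0^{\tau/2}m^-(t)\,dt-\frac2\tau\int_{\tau/2}^{\tau}m^+(t)\,dt .
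\]
Let $c_0>0$ be the minimum of $\tanh'$ on $I+f(I)$, and put
\[
 a^*=\tanh\big(h^++f(h^-)\big)-\tanh\big(h^-+f(h^+)\big),\qquad
 \varepsilon_0=\min\Big\{\frac{a^*}2,\ \frac{c_0|I|}{10D^3}\Big\}.
\]
Both numbers are positive because $f'<1$. A non-random source is called \emph{$n$-good} if its
depth is at least $n$ and $a_n(S)\geq a^*-\varepsilon_0$.

Suppose that $S_m$ are possibly random sources of depths at least $n_m\to\infty$ and periods
$\tau_m\to\infty$, and that $(\sigma^-,\sigma^+)$ is the joint slow limit of the systems
$S_m\vee C_{n_m}^\pm$. We define its \emph{defect} by
\[
 \mathcal D=\E\Big[\one_{\{s<1/2\}}\big(h^+-H_x(\sigma^-)\big)
 +\one_{\{s\geq1/2\}}\big(H_x(\sigma^+)-h^-\big)\Big].
\]
By \eqref{H} and Lemma~\ref{lem limits}(b), the identities \eqref{gibbs} hold conditionally on $s$.
Lemma~\ref{lem constant} gives $H_{x'}(\sigma^\pm)=h^\pm$. Therefore
\begin{equation}\label{defect}
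 2c_0\mathcal D\leq a^*-\lim_{m\to\infty}a_{n_m}(S_m)\leq2\mathcal D .
\end{equation}

\begin{proposition}\label{prop deeper}
Assume \eqref{H}. Let $S_m$ be $n_m$-good sources of periods $\tau_m$, where $n_m\to\infty$ and
$\tau_m\to\infty$. Then for some $m$ there is an $(n_m+1)$-good source of period $\tau_m$.
\end{proposition}

\begin{proof}
Fix $k\geq1$ so large that $M=b^k$ and $\delta=D^3/M$ satisfy
\begin{equation}\label{delta}
 2\delta(1+17|I|)<\varepsilon_0 .
\end{equation}

\emph{Step 1: insulating the source.}
Let $y_1,\dots,y_M$ be the vertices of $T(x',x)$ at distance $k$ from $x'$. For $0\leq i\leq M$ we
define a system $A_{m,i}$. It has $S_m$ in $T(x,x')$, the source $C_{n_m}^+$ below each of
$y_1,\dots,y_i$, and $C_{n_m}^-$ below each of $y_{i+1},\dots,y_M$. The vertices in between follow
the clocks. On $T(x,x')$, the comparison principle orders the trajectories as follows:
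\[
 S_m\vee C_{n_m}^-\ \leq\ A_{m,0}\ \leq\ \dots\ \leq\ A_{m,M}\ \leq\ S_m\vee C_{n_m}^+ .
\]
Pass to a joint slow limit $(\sigma^-,\sigma^0,\dots,\sigma^M,\sigma^+)$. The numbers
$\E H_x(\sigma^i)\in I$ increase with $i$, so we can fix an $i\geq1$ with
\begin{equation}\label{pigeonhole}
 \E\big[H_x(\sigma^i)-H_x(\sigma^{i-1})\big]\leq|I|/M .
\end{equation}
Let $z$ be the neighbour of $y_i$ in the direction of $x$. The systems $A_{m,i-1}$ and $A_{m,i}$
contain the same source $\hat S_m$ in $T(z,y_i)$, and
\[
 A_{m,i-1}=\hat S_m\vee C_{n_m}^-,\qquad A_{m,i}=\hat S_m\vee C_{n_m}^+ .
\]
The source $\hat S_m$ arises from a fixed pure circuit with root $z$ by attaching $S_m$ at its only
variable leaf $x$, and $C_{n_m}^\pm$ at its constant leaves. Let $g$ be the chain computed by this
circuit, and put
\[
 \Delta=\chi(g(h^+))-\chi(g(h^-)),\qquad
 \psi(h)=\frac{\chi(g(h))-\chi(g(h^-))}{\Delta}.
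\]
The function $\psi$ increases from $0$ to $1$. By \eqref{distortion} and the bounds on $\chi'$, its
Lipschitz constant is at most $D^3/|I|$.

\emph{Step 2: extracting the first harmonic.}
Put
\[
 p^-(s)=\E[\psi(H_x(\sigma^{i-1}))\mid s],\qquad p^+(s)=\E[\psi(H_x(\sigma^{i}))\mid s].
\]
Then $p^-\leq p^+$, and $\int_0^1(p^+-p^-)\leq\delta$ by \eqref{pigeonhole}. The $S_m$ are good and
$\sigma^-\leq\sigma^{i-1}\leq\sigma^+$ on the branch, so \eqref{defect} gives
\[
 \int_0^1\big|p^--\one_{[0,1/2)}\big|\,ds
 \leq\frac{D^3}{|I|}\cdot\frac{\varepsilon_0}{2c_0}\leq\frac1{20}.
\]
Hence the first Fourier coefficient of $p^-$ has modulus $p_1\geq\frac1\pi-\frac1{20}>\frac14$. Let
$p_0=\int_0^1p^-$. For a suitable $u_0$, convolution on $\R/\Z$ with the probability density
$w(u)=1+\cos2\pi(u-u_0)$ gives
\begin{equation}\label{harmonic}
 (w*p^-)(s)=p_0+p_1\sin2\pi s,\qquad 0\leq w*p^+-w*p^-\leq2\delta .
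\end{equation}

\emph{Step 3: the new source.}
Apply Proposition~\ref{prop amplifier} with $a=\chi(g(h^-))+\Delta p_0$, $\rho=\Delta\delta$ and our
$\delta$. This fixes $Q$; the group size $N$ will be chosen in Step~5. Place the circuit at the top of
a branch $T(o,o')$. Attach $C_{n_m}^\pm$ at each constant leaf $h^\pm$. At each variable leaf $z_j$
attach a copy of $\hat S_m$ whose signals are delayed by $u_j\tau_m$, where the $u_j$ are independent
with density $w$. Let $x_j$ be the corresponding copy of $x$.

The result is a random source $S'_m$ of depth at least $n_m+1$. We will show that the systems
$S'_m\vee C_{n_m+1}^\pm$ have a slow limit with small defect.

For each $j$, form two \emph{bounding systems} by keeping the source below $z_j$ and putting
$C_{n_m}^-$ or $C_{n_m}^+$ in the opposite branch. They are delayed copies of $A_{m,i-1}$ and
$A_{m,i}$. In $S'_m\vee C_{n_m+1}^\pm$, every signal in that opposite branch has distance at least
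$n_m$ from the parent of $z_j$. By comparison, both of these trajectories lie between the two bounding
trajectories on the branch below $z_j$.

Pass to a joint slow limit of all these systems along a further subsequence. Write
$\tilde\sigma^\pm$ for the limits of $S'_m\vee C_{n_m+1}^\pm$, and $X_j^\pm$ for $\psi(H_{x_j})$
evaluated on the limits of the bounding systems. Then
\begin{equation}\label{sandwich}
 X_j^-\leq\psi\big(H_{x_j}(\tilde\sigma)\big)\leq X_j^+
 \qquad\text{for }\tilde\sigma\in\{\tilde\sigma^-,\tilde\sigma^+\}.
\end{equation}

\emph{Step 4: a law of large numbers.}
We claim that for every group $G$ of variables
\begin{equation}\label{lln}
 \E\Big[\Big(\frac1N\sum_{j\in G}X_j^\pm-(w*p^\pm)(s)\Big)^2\Big]\leq v(N),
\end{equation}
where $v(N)$ depends only on $b$ and $N$ and tends to zero as $N\to\infty$. We treat the sign $+$.

Let $Z$ be a continuous $[0,1]$-valued function of the spins in $T(x,x')$. Let $Z_j$ be its copy below
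$x_j$, evaluated on the $j$-th upper bounding system at time $s\tau_m$. Given $s$ and $u_j$, this
function of the clocks is preserved by all automorphisms which fix the branch below $z_j$ pointwise,
because $C_{n_m}^+$ is spherically symmetric.

Let $z_j\neq z_l$ have distance $d$. Cut $T$ at a middle edge of the path between them. The part
containing $z_l$ has at least $b^{d/2-1}$ disjoint images under the automorphisms just described, and
the same holds with $j$ and $l$ exchanged. Lemma~\ref{lem cov}, with the parameters $u_j$ and $u_l$,
gives
\[
 |\Cov(Z_j,Z_l\mid s)|\leq2b^{1/2-d/4}.
\]
A ball of radius $d$ has at most $(b+2)^d$ vertices. Hence the conditional variance of
$N^{-1}\sum_{j\in G}Z_j$ is at most
\[
 v(N)=\inf_{d\geq1}\big((b+2)^d/N+2b^{1/2-d/4}\big).
\]
Moreover $\E[Z_j\mid s]=(w*\zeta_m)(s)$, where $\zeta_m(s)$ is the mean of $Z$ in $A_{m,i}$ at time
$s\tau_m$. The functions $w*\zeta_m$ are trigonometric polynomials of degree one with convergent
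coefficients. They therefore converge uniformly to $w*\zeta$, where
$\zeta(s)=\E[Z(\sigma^i)\mid s]$. Letting $m\to\infty$ proves \eqref{lln} with $Z$ in place of
$\psi\circ H_x$.

Each limiting bounding configuration has the same unconditional law as $\sigma^i$, since
$\int_0^1w=1$. We can approximate $\psi\circ H_x$ in $L^2$ of this law by continuous $[0,1]$-valued
functions $Z$, and \eqref{lln} follows.

\emph{Step 5: conclusion.}
Choose $N$ with $2Qv(N)\leq\delta^3$. By Chebyshev's inequality, all $2Q$ averages in \eqref{lln} are
within $\delta$ of $(w*p^\pm)(s)$ with probability at least $1-\delta$. Also
$|\sin2\pi s|\geq16\delta$ with probability at least $1-16\delta$.

Suppose that both events occur, and let $\tilde\sigma$ be either of $\tilde\sigma^\pm$. By
\eqref{harmonic} and \eqref{sandwich}, every group average of $\psi(H_{x_j}(\tilde\sigma))$ is at least
$p_0+\delta$ if $s<1/2$, and at most $p_0-\delta$ if $s\geq1/2$.

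By \eqref{H}, the law of $\tilde\sigma$ is a Gibbs measure. So \eqref{gibbs} and
Lemma~\ref{lem constant} show that, almost surely, $H_{z_j}=g(H_{x_j})$ and $H_o$ is the value of the
amplifier at $(H_{z_j})_j$. By the choice of $a$ and $\rho$ we obtain $H_o\geq h^+-\delta$ if $s<1/2$,
and $H_o\leq h^-+\delta$ if $s\geq1/2$.

The defect of $(\tilde\sigma^-,\tilde\sigma^+)$ is thus at most $\delta+17\delta|I|$. By \eqref{defect}
and \eqref{delta}, we have $a_{n_m+1}(S'_m)>a^*-\varepsilon_0$ for some $m$. This number is an average
over the delays $u_j$, so some choice of the delays gives an $(n_m+1)$-good source.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}\textup{(b)}]
Assume \eqref{H}. Let $n(\tau)$ be the supremum of all $n$ for which there is an $n$-good source of
period $\tau$. Consider the source that has the square wave at every vertex at distance $n$ from its
root. As $\tau\to\infty$ with $n$ fixed, the finite Markov chains spend almost all of each half period
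close to equilibrium. So $a_n$ tends to
\[
 \tanh\big(h_n^++f(h_n^-)\big)-\tanh\big(h_n^-+f(h_n^+)\big).
\]
This exceeds $a^*-\varepsilon_0$ for all large $n$. Hence $n(\tau)\to\infty$ as $\tau\to\infty$.

If $n(\tau)$ were always finite, Proposition~\ref{prop deeper} with $n_m=n(\tau_m)$ would contradict
maximality. So for some $\tau$ there are $n$-good sources $S_n$ of period $\tau$ with $n$ arbitrarily
large. Since $m^-\leq m^+$, the averages of $\E\sigma_x(t)$ in $S_n\vee C_n^-$ over the two half periods
differ by at least $a^*/2$. Lemma~\ref{lem limits}(a) now yields a non-stationary $\nu$ with
$\nu P_\tau=\nu$. By Proposition~\ref{prop periodic} and (F2), this contradicts \eqref{H}.
\end{proof}

\subsection{Trees of large degree}

For large $b$ a single vertex acts as an amplifier, and no slow limit is needed. We can then dispense
with \eqref{H} and realize the frequencies predicted by the spherical functions.

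\begin{theorem}\label{thm periodic}
Let $K>1$, and let $\mathcal W$ be a compact subset of $(0,\sqrt{K^2-1})$. For all large $b$, the heat
bath dynamics with $\beta=K/b$ and $B=0$ has the following property. For every $\omega\in\mathcal W$
there is a probability measure whose orbit has minimal period $2\pi/\omega$, and there is a complex
measure $\hat\nu\neq0$ with $\hat\nu P_t=\e^{i\omega t}\hat\nu$ for all $t\geq0$.
\end{theorem}

\begin{proof}
All choices below are uniform in $\omega\in\mathcal W$. Put $\tau=2\pi/\omega$ and
$q=\lceil\sqrt b\,\rceil$. Let $\|\cdot\|$ be the normalized $L^2$ norm on $\R/\tau\Z$, and let $\Pi$ be
the projection onto the frequencies $\pm\omega$. The operator $\mathcal R=(1+\partial_t)^{-1}$ has norm
one. The operator $K\mathcal R$ multiplies the modulus of the $j$-th harmonic by
$\lambda_j=K(1+j^2\omega^2)^{-1/2}$. Fix $\varepsilon>0$ with
$\lambda_1-\varepsilon\geq\max\{1,\lambda_3+\varepsilon\}$.

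A uniformly Lipschitz function with small $L^2$ norm is uniformly small. So we can fix
$0<\eta\leq\sqrt2/\pi$ such that
\begin{equation}\label{tanh}
 \|\tanh(Kg)-Kg\|\leq\varepsilon\eta/2
 \quad\text{whenever }\|g\|\leq2\eta\text{ and }|g'|\leq2+\omega .
\end{equation}
We construct random sources $S_n$ of depth at least $n$. The root magnetizations $m_n^\pm$ in
$S_n\vee C_n^\pm$ will be $(2+\omega)$-Lipschitz and will satisfy
\begin{equation}\label{induction}
 \|\Pi m_n^-\|\geq\eta,\qquad\|m_n^--\Pi m_n^-\|\leq\|\Pi m_n^-\|,\qquad
 \|m_n^+-m_n^-\|^2\leq4/q .
\end{equation}
For $n\geq1$, at least $q$ children of the root will carry $C_n^+$ and at least $q$ will carry $C_n^-$.

As a degenerate source $S_0$, let the root itself follow the square wave, delayed by $u\tau$, where $u$
has density $1+\cos2\pi u$. Then $m_0^+=m_0^-$ is a pure first harmonic of norm $\sqrt2/\pi$.

Given $S_{n-1}$, put $m=m_{n-1}^-$ and $\gamma=\eta/\|\Pi m\|\leq1$. Randomize $S_{n-1}$ in two
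independent steps. With probability $1/2$, flip all its signals and delay them by $\tau/2$. Then, with
probability $(1-\gamma)/2$, flip all its signals. By spin flip symmetry, both root magnetizations of the
randomized source are within $2/\sqrt q$ in norm of
\[
 g(t)=\tfrac\gamma2\big(m(t)-m(t+\tau/2)\big).
\]
This function has only odd harmonics, and it satisfies $\|\Pi g\|=\eta$ and $\|g-\Pi g\|\leq\eta$.

Attach independent copies of the randomized source at $b-3q$ neighbours of a vertex $x$. At the other
$3q+1$ neighbours attach $i$ copies of $C_n^+$ and $3q+1-i$ copies of $C_n^-$. The magnetization
$m_{(i)}$ at $x$ increases pointwise with $i$. So for some $q\leq i<2q$ the time average of
$m_{(i+1)}-m_{(i)}$ is at most $2/q$. Let $S_n$ consist of $x$, the random copies, $i$ copies of $C_n^+$
and $3q-i$ copies of $C_n^-$. Then $m_n^-=m_{(i)}$ and $m_n^+=m_{(i+1)}$, which gives the last
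inequality in \eqref{induction}.

The spin at a child $z$ carrying a random copy lies between its values in the two systems that have
$C_{n-1}^\pm$ in $T(x,z)$. For $n\geq2$, each of these systems has at least $q$ interchangeable branches
at $z$, one of which is $T(x,z)$. For another such child $z'$ we have $T(z,x)\subset T(x,z')$. By
Lemma~\ref{lem cov}, the bounding spins at $z$ and $z'$ have covariance at most $2/\sqrt q$. For $n=1$
they are independent. Consequently, in $S_n\vee C_n^-$,
\[
 \frac1\tau\int_0^\tau\E\Big|\frac1b\sum_{y\sim x}\sigma_y(t)-g(t)\Big|^2dt\leq\varepsilon_b^2,
\]
where $\varepsilon_b\to0$ depends only on $b$. We take $b$ so large that
$K\varepsilon_b\leq\varepsilon\eta/2$.

The heat bath equation
\[
 (1+\partial_t)\,\E\sigma_x(t)=\E\tanh\Big(\frac Kb\sum_{y\sim x}\sigma_y(t)\Big)
\]
shows that $m_n^\pm$ are $2$-Lipschitz. Together with \eqref{tanh} it gives
$\|m_n^--K\mathcal Rg\|\leq\varepsilon\eta$. Hence
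\[
 \|\Pi m_n^-\|\geq(\lambda_1-\varepsilon)\eta,\qquad
 \|m_n^--\Pi m_n^-\|\leq(\lambda_3+\varepsilon)\eta ,
\]
and the induction is complete.

Apply Lemma~\ref{lem limits}(a) to $S_n\vee C_n^-$. We obtain a $\tau$-periodic orbit $\nu P_t$ whose
magnetization at $x$ has a non-zero first harmonic. So the minimal period is $\tau$, and we may take
$\hat\nu=\int_0^\tau\e^{-i\omega t}\nu P_t\,dt$.
\end{proof}

\subsection{Comparison with euclidean lattices and invariant measures}

On $\Z$ and $\Z^2$ every stationary measure is a Gibbs measure at every temperature \cite{HS}. By
Proposition~\ref{prop periodic}, whose proof applies to any graph of bounded degree, there are then no
non-constant periodic orbits; see \cite{JK} for finer results. Since the model on $\Z^2$ has a phase
transition, Theorem~\ref{thm main}(b) depends on the geometry of the tree and not on phase coexistence
alone.

On Cayley trees of free groups, shift invariant stationary measures of the Glauber dynamics are Gibbs
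measures \cite{Shr}. Spherical symmetry has no such consequence.

\begin{corollary}
In the situation of Theorem~\ref{thm main}\textup{(b)}, there is a non-reversible stationary measure
that is invariant under all automorphisms fixing a given vertex.
\end{corollary}

\begin{proof}
Let $\nu$ be stationary and not Gibbs, and let $\bar\nu$ be its average over the compact group of these
automorphisms. Suppose that $\bar\nu$ is reversible. Averaging $\nu$ against a continuous probability
density on the group gives a stationary measure $\varphi\bar\nu$ with bounded $\varphi$. Then
$P_t\varphi=\varphi$ in $L^2(\bar\nu)$, so $\varphi(\sigma(t))=\varphi(\sigma(0))$ almost surely for the
process started from $\bar\nu$. Hence $\varphi\bar\nu$ is reversible, and it is Gibbs by (F2). Letting
the density concentrate at the identity exhibits $\nu$ as a weak limit of Gibbs measures. Thus $\nu$ is
Gibbs, which is a contradiction.
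\end{proof}

\end{document}
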